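\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Zl}{\mathbb Z_{(2)}}
\newcommand{\ma}{\mu_\alpha}
\newcommand{\mb}{\mu_\beta}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Ber}{\mathcal B}
\newcommand{\Cc}{\mathsf C}
\newcommand{\Ss}{\mathsf S}

\title[The Jacobi phase expansion off the diagonal]{The Jacobi phase expansion off the diagonal: closed form and exact denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

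\begin{document}

\begin{abstract}
The constants $\kappa_r$ in the large-degree phase of the Jacobi
polynomial $P_n^{(\alpha,\beta)}$ are polynomials in $A=\alpha^2$ and
$B=\beta^2$, obtained from the logarithm of an amplitude series. Area
recently evaluated the amplitude for $\alpha=\beta$ and found the
$2$-adic valuation of the coefficient of $A$ in $\kappa_r$. We go
further in three ways. First, we give the amplitude in closed form for
all $\alpha$ and $\beta$. Second, we find the $2$-adic valuation of every
coefficient of $\kappa_r$: for $j+k\le r$, the coefficient of $A^jB^k$ is
a $2$-adic unit times $(j-k)/\bigl(4^rj!\,k!\,(2r-2j-2k)!\bigr)$. Third,
we determine the denominator of $\kappa_r$ at every prime:
\[
 \den\kappa_r=2^{\,3r-1+\nu_2((r-1)!)}\cdot\frac{r(2r-1)}{2^{\nu_2(r)}}
 \prod_{\substack{p\ \mathrm{odd}\\ s_p(2r)\ge p}}p ,
\]
where $s_p$ is the digit sum in base $p$. We also prove, for every $r$,
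that these constants are those of the phase equation, which was known
for $r\le8$, and we settle two further questions of Area.
\end{abstract}

\maketitle

\section{Introduction}

Let $P_n^{(\alpha,\beta)}$ be the Jacobi polynomial, and set
\[
 \Nn=n+\frac{\alpha+\beta+1}2,\quad Z=2\Nn,\quad A=\alpha^2,\quad
 B=\beta^2,\quad \ma=A-\tfrac14,\quad \mb=B-\tfrac14 .
\]
Multiplied by $\sin^{\alpha+1/2}\frac\theta2\cos^{\beta+1/2}\frac\theta2$,
the function $P_n^{(\alpha,\beta)}(\cos\theta)$ becomes a solution of
\begin{equation}\label{eq:liouville}
 u''+(\Nn^2-U)u=0,\qquad
 U=\frac{\ma}{4\sin^2\frac\theta2}+\frac{\mb}{4\cos^2\frac\theta2}
\end{equation}
\cite[Eq.~(4.24.2)]{Szego}. The substitution $u=(\Xi')^{-1/2}e^{i\Xi}$
leads to the phase equation
\begin{equation}\label{eq:phase}
 \Xi'^{\,2}=\Nn^2-U-\frac{\Xi'''}{2\Xi'}
 +\frac34\Bigl(\frac{\Xi''}{\Xi'}\Bigr)^2 .
\end{equation}
Its formal solution
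$\Xi=\Nn\theta-(\frac\alpha2+\frac14)\pi+\sum_{r\ge1}\Psi_r(\theta)\Nn^{1-2r}$,
normalised so that each $\Psi_r$ is an odd Laurent polynomial in
$\cot(\theta/2)$, describes the zeros away from the endpoints.

Area~\cite{AreaD,AreaU} studied the values $\Psi_r(\pi/2)$ by means of
the series
\begin{equation}\label{eq:F}
\begin{gathered}
 \mathcal F(Z;\theta)=\sum_{j,k\ge0}
 \frac{(\frac12-\alpha)_j(\frac12+\alpha)_j(\frac12-\beta)_k(\frac12+\beta)_k}
      {(1-Z)_{j+k}\;j!\,k!}\,x^jy^k,\\
 x=\frac1{1-e^{i\theta}},\qquad y=\frac1{1+e^{i\theta}},
\end{gathered}
\end{equation}
expanded in powers of $Z^{-1}$. The \emph{amplitude} is
$F(Z)=\mathcal F(Z;\pi/2)$, and the \emph{phase constants}
$\kappa_r\in\mathbb Q[A,B]$ are defined by
\begin{equation}\label{eq:kappadef}
 \log F=\sum_{n\ge1}L_nZ^{-n},\qquad \kappa_r=2^{1-2r}\im L_{2r-1}.
\end{equation}
For instance $\kappa_1=(A-B)/4$ and $\kappa_2=(A-B)(2A+2B-7)/96$. The
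least common denominator $\den\kappa_r$ of the coefficients equals
$2^2$, $2^5\cdot3$, $2^9\cdot15$, $2^{12}\cdot21$ for $r=1,2,3,4$. We
consider two questions: what is $F$ for general parameters, and what is
$\den\kappa_r$?

\medskip

Factorial expansions of Jacobi functions go back to Hahn~\cite{Hahn}.
The inverse-factorial expansions built on~\eqref{eq:F} were established,
with error bounds, by Nemes~\cite{Nemes}, and the numerical use of the
phase is developed in~\cite{BremerYang}. On our two questions, the best
results we know are those of Area. Write $\nu_p$ for the $p$-adic
valuation and put
\[
 E_r=3r-1+\nu_2\bigl((r-1)!\bigr).
\]
Theorem~1.1 of~\cite{AreaU} treats the diagonal $\alpha=\beta$, where
\begin{equation}\label{eq:area}
 \sum_{n\ge1}\frac{L_n}{(n-1)!}\,t^n
 =\frac{e^t(\cosh2\alpha t-\cosh t)}{\sinh2t}.
\end{equation}
Theorem~1.6 of that paper gives $\partial_A\log F$ at the single point
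$A=B=0$, and Theorem~1.5 deduces that the coefficient of $A$ in
$\kappa_r$ has $2$-adic valuation $-E_r$. For the whole polynomial there
are two upper bounds \cite[Thms.~1.1 and~1.2]{AreaD}: the odd part of
$\den\kappa_r$ divides $\operatorname{lcm}(1,3,\dots,2r-1)$, and
$2^{E_r}\kappa_r$ is $2$-integral in the variables $\ma,\mb$. The second
bound does not transfer directly to $A,B$, since the shift by $\frac14$
is not $2$-integral. The equality $\kappa_r=\Psi_r(\pi/2)$ is verified in
both papers for $r\le8$.

\medskip

Our first theorem removes the restriction $\alpha=\beta$ from the
evaluation of the amplitude. Put $\sigma=\alpha+\beta$ and
$\delta=\alpha-\beta$.

\begin{theorem}\label{thm:main}
For all $\alpha$ and $\beta$,
\begin{equation}\label{eq:closed}
 F(Z)=\sqrt{\frac2Z}\;
 \frac{\Gamma\bigl(\frac{Z+1+\sigma}2\bigr)\Gamma\bigl(\frac{Z+1-\sigma}2\bigr)}
      {\Gamma\bigl(\frac Z2\bigr)\Gamma\bigl(\frac{Z+1}2\bigr)}
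 \sum_{n\ge0}f_nZ^{-n},
\end{equation}
where the Gamma quotient stands for its Stirling expansion and, for small
$t>0$,
\begin{equation}\label{eq:kernel}
 \sum_{n\ge0}\frac{f_n}{(\frac12)_n}\,t^n
 =\sqrt{\frac{2t}{\sinh2t}}\,
 \cosh\Bigl(\frac\delta2\arcosh e^{2t}+\frac{i\sigma}2\arccos e^{-2t}\Bigr).
\end{equation}
\end{theorem}

For the logarithm, the odd part of~\eqref{eq:area} persists off the
diagonal, and the transverse derivative is explicit at every point of the
diagonal.

\begin{theorem}\label{thm:log}
\leavevmode
\begin{enumerate}
\item[(i)] For all real $\alpha,\beta$ and all $r\ge1$, $\im L_{2r}=0$, and
\[
 \sum_{r\ge1}\frac{\re L_{2r-1}}{(2r-2)!}\,t^{2r-1}
 =\frac{2\cosh\alpha t\cosh\beta t-\cosh t-1}{2\sinh t}.
\]
\item[(ii)] For every $\alpha$, the series
$H=\partial_A\im\log F\,|_{A=B=\alpha^2}$ is the unique series without
constant term that satisfies
\[
 H(Z-2)-H(Z+2)=\frac{Z}{2(Z^2-1)}\,
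 \frac{\Gamma\bigl(\frac{Z+1+2\alpha}4\bigr)\Gamma\bigl(\frac{Z+1-2\alpha}4\bigr)}
      {\Gamma\bigl(\frac{Z+3+2\alpha}4\bigr)\Gamma\bigl(\frac{Z+3-2\alpha}4\bigr)} .
\]
\end{enumerate}
\end{theorem}

At $\alpha=0$, part~(ii) is the imaginary part of
\cite[Thm.~1.6]{AreaU}, rewritten by the reflection formula.

The arithmetic results are the principal contribution of the paper. We
write $[A^jB^k]$ for the coefficient of $A^jB^k$, and $s_p(n)$ for the sum
of the digits of $n$ in base $p$. The letter $p$ always denotes a prime.

\begin{theorem}\label{thm:dyadic}
Let $r\ge1$. The monomial $A^jB^k$ occurs in $\kappa_r$ if and only if
$j\ne k$ and $j+k\le r$. In that case
\begin{equation}\label{eq:dyadic}
 \nu_2\bigl([A^jB^k]\kappa_r\bigr)
 =\nu_2(j-k)-2r-\nu_2\bigl(j!\,k!\,(2r-2j-2k)!\bigr).
\end{equation}
\end{theorem}

The dyadic law of \cite[Thm.~1.5]{AreaU} is the case $(j,k)=(1,0)$.

\begin{theorem}\label{thm:den}
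For every $r\ge1$,
\begin{equation}\label{eq:den}
 \den\kappa_r=2^{E_r}\cdot\frac{r(2r-1)}{2^{\nu_2(r)}}
 \prod_{\substack{p\ \mathrm{odd}\\ s_p(2r)\ge p}}p ,
\end{equation}
and the coefficients of $(\den\kappa_r)\,\kappa_r$ have no common factor.
\end{theorem}

The odd parts for $r=1,\dots,8$ are thus $1,3,15,21,45,33,1365,45$, while
the earlier bound for $r=8$ is $45045$. In general that bound grows
exponentially in $r$, whereas the true odd part is
$\exp O(\sqrt r\log r)$ (Remark~\ref{rem:size}).

\begin{corollary}\label{cor:arith}
Let $r\ge1$.
\begin{enumerate}
\item[(i)] If $A\ne B$ are $2$-adic integers, then
$\nu_2\bigl(\kappa_r(A,B)\bigr)=\nu_2(A-B)-E_r$. In particular no phase
constant vanishes at integers $\alpha\ne\pm\beta$.
\item[(ii)] The exponent of $2$ in the denominator of $\kappa_r$, written
in the variables $\ma,\mb$, is $2r+\nu_2((r-1)!)$.
\item[(iii)] $\displaystyle[\ma^r]\kappa_r
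=\frac{2\binom{2r}r}{(2r-1)16^r}\int_0^1(1+u^2)^{r-1}\,du$.
\end{enumerate}
\end{corollary}

Part~(ii) solves the open problem in \cite[Rem.~3.8]{AreaD}. Part~(iii)
was checked for $r\le20$, and conjectured in general, in
\cite[Sec.~3]{AreaD}. Finally, all of these statements apply to the phase
expansion itself.

\begin{theorem}\label{thm:dictionary}
For every $r\ge1$, $\kappa_r=\Psi_r(\pi/2)$.
\end{theorem}

The proofs vary the degree and keep the parameters fixed. The classical
three-term recurrence of the Jacobi polynomials has a counterpart for
$F$, which determines $F$. Solving it by an integral of Euler type gives
Theorem~\ref{thm:main}. Separating modulus and argument gives a quadratic
system with integer coefficients, and the $\kappa_r$ are recovered from
its solution by inverting one central difference. At an odd prime the
inversion brings in Bernoulli numbers, and we use the digit criterion by
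which Kellner and Sondow~\cite{KS} found the denominators of power sums.
The point to prove there is that no cancellation occurs. At the prime $2$
we solve the system in a ring with divided powers. As in~\cite{AreaU},
the valuation is then read off from a single dominant term.

Series in $Z^{-1}$ are formal unless stated otherwise. Conjugation,
$\re$ and $\im$ act on coefficients, with $A,B,\theta$ treated as real.
We abbreviate
\[
 \Delta=A-B=\sigma\delta,\qquad M=A+B,\qquad m=M-\tfrac12=\ma+\mb,
 \qquad w=Z^{-2},
\]
\begin{equation}\label{eq:c}
 c(Z)=\frac{(Z^2-\sigma^2)(Z^2-\delta^2)}{Z^2(Z^2-1)}
 =1+\frac{\Delta^2w^2-2mw}{1-w}.
\end{equation}

Section~\ref{sec:ladder} proves Theorem~\ref{thm:dictionary} and the
recurrence. Theorem~\ref{thm:main} is proved in Section~\ref{sec:closed},
which is not needed afterwards. Section~\ref{sec:system} derives the
quadratic system and Theorem~\ref{thm:log}. The odd primes are treated in
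Section~\ref{sec:odd} and the prime $2$ in Section~\ref{sec:two}.

\section{The ladder in the degree}\label{sec:ladder}

\subsection{The amplitude and the phase equation}

Put $u_\Nn=e^{i\Nn\theta}\mathcal F(2\Nn;\theta)$ and $D=-i\,d/d\theta$.

\begin{lemma}\label{lem:ode}
The series $u_\Nn$ is a formal solution of~\eqref{eq:liouville}; that is,
\[
 (D^2+ZD+U)\,\mathcal F=0 .
\]
\end{lemma}

\begin{proof}
Regard $x,y$ as independent, and put $\vartheta_x=x\partial_x$,
$\vartheta_y=y\partial_y$. If $F_{j,k}$ is the coefficient of $x^jy^k$
in~\eqref{eq:F}, then
$(j+1)(j+k+1-Z)F_{j+1,k}=(j^2+j-\ma)F_{j,k}$. Hence, as in
\cite[Sec.~2]{AreaD}, the series is annihilated by
\[
 Q_x=(1-x)\vartheta_x^2+\vartheta_x\vartheta_y-(Z+x)\vartheta_x+\ma x
\]
and by the operator $Q_y$ obtained by exchanging $(x,\ma)$ and $(y,\mb)$.
Along the curve in~\eqref{eq:F} we have $Dx=x^2-x$, $Dy=y^2-y$ and
$U=\ma x(1-x)+\mb y(1-y)$. So $D$ acts as
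$(x-1)\vartheta_x+(y-1)\vartheta_y$, and expanding its square gives
\[
 (1-x)Q_x+(1-y)Q_y=D^2+ZD+U+(x+y-2xy)\,\vartheta_x\vartheta_y .
\]
The last term vanishes on the curve.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dictionary}]
Write $\log\mathcal F=\sum_n\mathcal L_nZ^{-n}$, with
$\mathcal L_n\in\mathbb Q[A,B,x,y]$. If $\xi=\cot(\theta/2)$, then
$x=\frac12(1+i\xi)$ and $y=\frac12\bigl(1+(i\xi)^{-1}\bigr)$. Thus
$\mathcal L_n$ is a Laurent polynomial in $i\xi$ with real coefficients,
and $\im\mathcal L_n$ is an odd Laurent polynomial in $\xi$.

Now write $u_\Nn=\rho e^{i\chi}$ with $\rho=\exp\re\log\mathcal F$ and
$\chi=\Nn\theta+\im\log\mathcal F$. By Lemma~\ref{lem:ode},
\[
 \chi'^{\,2}=\Nn^2-U+\rho''/\rho,\qquad 2\rho'\chi'+\rho\chi''=0 .
\]
Eliminating $\rho$ shows that $\chi$ satisfies~\eqref{eq:phase}. That
equation determines the coefficients of a series $\chi'=\Nn+O(\Nn^{-1})$
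one after another, so $\chi'=\Xi'$. Hence
$\Psi_r-2^{1-2r}\im\mathcal L_{2r-1}$ is constant in $\theta$. Being odd
in $\xi$, it is zero. Take $\theta=\pi/2$.
\end{proof}

\subsection{The three-term recurrence}

The next statement is the Jacobi recurrence \cite[Eq.~(4.5.1)]{Szego} for
the formal solution $u_\Nn$. We derive it by the factorisation
method~\cite{InfeldHull}.

\begin{proposition}\label{prop:rec}
The amplitude is the unique series $1+O(Z^{-1})$ that satisfies
\begin{equation}\label{eq:rec}
 F(Z+2)-c(Z-1)F(Z-2)=-\frac{2i\Delta}{Z^2-1}\,F(Z).
\end{equation}
\end{proposition}

\begin{proof}
Since $U=(m+\Delta\cos\theta)/(2\sin^2\theta)$, the series $u_\Nn$ is
annihilated by
\[
 \mathcal D_\Nn=\sin^2\theta\,(\partial_\theta^2+\Nn^2)
 -\tfrac12(m+\Delta\cos\theta).
\]
Put $b_\Nn=\Delta/(4\Nn+2)$, $\epsilon_\Nn=\Nn(\Nn+1)+b_\Nn^2-m/2$, and
\[
 R_\Nn^+=\sin\theta\,\partial_\theta+\Nn\cos\theta+b_\Nn,\qquad
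 R_\Nn^-=\sin\theta\,\partial_\theta-(\Nn+1)\cos\theta-b_\Nn .
\]
Direct multiplication gives
\[
 R_\Nn^-R_\Nn^+=\mathcal D_\Nn-\epsilon_\Nn,\qquad
 R_\Nn^+R_\Nn^-=\mathcal D_{\Nn+1}-\epsilon_\Nn .
\]
Therefore $\mathcal D_{\Nn+1}R_\Nn^+=R_\Nn^+\mathcal D_\Nn$, and
$\mathcal D_{\Nn+1}$ annihilates $R_\Nn^+u_\Nn$.

Let $q=e^{-i\theta}$, so that $D=-q\,d/dq$, $x=q/(q-1)$ and $y=q/(q+1)$.
Then $R_\Nn^+u_\Nn-\Nn u_{\Nn+1}=e^{i(\Nn+1)\theta}G$, where
\[
 G=\Bigl(\Nn+b_\Nn q+\frac{1-q^2}2D\Bigr)\mathcal F(Z;\theta)
 -\Nn\,\mathcal F(Z+2;\theta).
\]
This is a Laurent series in $Z^{-1}$ whose coefficients are rational
functions of $q$. They vanish at $q=0$, where $\mathcal F=1$. Moreover
$(D^2+(Z+2)D+U)G=0$. If $G$ were nonzero, this equation would make its
leading coefficient constant in $q$, and hence zero. So
\[
 R_\Nn^+u_\Nn=\Nn u_{\Nn+1},\qquad\text{and consequently}\qquad
 R_\Nn^-u_{\Nn+1}=-\frac{\epsilon_\Nn}{\Nn}\,u_\Nn .
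\]
Apply $R_\Nn^+-R_{\Nn-1}^-=Z\cos\theta+\Delta Z/(Z^2-1)$ to $u_\Nn$ and
divide by $\Nn$. As $\epsilon_{\Nn-1}=\Nn(\Nn-1)\,c(Z-1)$, we obtain
\[
 \Bigl(2\cos\theta+\frac{2\Delta}{Z^2-1}\Bigr)u_\Nn
 =u_{\Nn+1}+c(Z-1)\,u_{\Nn-1},
\]
which is~\eqref{eq:rec} at $\theta=\pi/2$.

For uniqueness, let $aZ^{-n}$ be the leading term of a nonzero solution.
Since $c=1+O(Z^{-2})$, the coefficient of $Z^{-n-1}$ in~\eqref{eq:rec}
gives $4na=0$. Thus a solution without constant term is zero.
\end{proof}

\section{The closed form: proof of Theorem~\ref{thm:main}}\label{sec:closed}

In \cite[Sec.~7]{AreaU} the amplitude is related to a Gauss function at
the argument $2$. The integral below is suggested by Euler's integral for
that function, with the path moved through a saddle point. We verify it
directly from~\eqref{eq:rec}.

Let $\varphi(v)=\arctan\sinh v$, so that $\varphi'=\cos\varphi=1/\cosh v$.
For large real $\lambda$ put
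\[
 e_\lambda(v)=\frac{e^{(\delta v+i\sigma\varphi(v))/2}}{\cosh^\lambda v},
 \qquad I_\lambda=\int_{\mathbb R}e_\lambda\,dv,\qquad
 J_\lambda=\int_{\mathbb R}e_\lambda\tanh v\,dv ,
\]
and let $\mathcal G(Z)$ be the quotient of four Gamma functions
in~\eqref{eq:closed}.

\begin{lemma}\label{lem:integral}
The function $\mathcal G(Z)I_{(Z+1)/2}$ satisfies~\eqref{eq:rec} for
large real $Z$.
\end{lemma}

\begin{proof}
The derivatives of $e_\lambda$ and of $e_\lambda\sinh v$ have integral
zero. This gives
\[
 2\lambda J_\lambda=\delta I_\lambda+i\sigma I_{\lambda+1},\qquad
 2\lambda I_{\lambda+1}-2(\lambda-1)I_{\lambda-1}
 +\delta J_{\lambda-1}+i\sigma J_\lambda=0 .
\]
Eliminate $J_\lambda$ and $J_{\lambda-1}$, and put $2\lambda=Z+1$:
\[
 \frac{(Z+1)^2-\sigma^2}{Z+1}\,I_{\lambda+1}
 -\frac{(Z-1)^2-\delta^2}{Z-1}\,I_{\lambda-1}
 =-\frac{2i\Delta Z}{Z^2-1}\,I_\lambda .
\]
Multiply by $\mathcal G(Z)/Z$ and use
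$\mathcal G(Z+2)/\mathcal G(Z)=\bigl((Z+1)^2-\sigma^2\bigr)/\bigl(Z(Z+1)\bigr)$
at $Z$ and at $Z-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K(t)$ be the right-hand side of~\eqref{eq:kernel}. Each of the two
inverse functions in it is $\sqrt t$ times a function analytic at $0$. So
$K$ is analytic at $0$, with $K(0)=1$, and it grows at most exponentially
on $t>0$. Combining $v$ with $-v$ and substituting $\cosh v=e^{2t}$, we
get from Watson's lemma
\[
 I_{(Z+1)/2}=2\int_0^\infty e^{-Zt}K(t)\,\frac{dt}{\sqrt t}
 \sim2\sqrt{\frac\pi Z}\,\sum_{n\ge0}f_nZ^{-n}\qquad(Z\to+\infty).
\]
The right-hand side of~\eqref{eq:closed} is therefore the asymptotic
series of $\mathcal G(Z)I_{(Z+1)/2}/\sqrt{2\pi}$. It has constant term
$1$, because $\mathcal G(Z)\sim\sqrt{Z/2}$, and it
satisfies~\eqref{eq:rec} by Lemma~\ref{lem:integral}. By
Proposition~\ref{prop:rec} it equals $F$.
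\end{proof}

\section{Modulus and argument at the midpoint}\label{sec:system}

\subsection{A quadratic system}

Define
\[
 \Cc f(Z)=\frac{f(Z-1)+f(Z+1)}2,\qquad
 \Ss f(Z)=\frac{f(Z-1)-f(Z+1)}2 .
\]
By the binomial theorem, for $n\ge1$,
\begin{equation}\label{eq:CS}
 \Cc Z^{-n}\in Z^{-n}\bigl(1+w\,\mathbb Z[[w]]\bigr),\qquad
 \Ss Z^{-n}\in Z^{-n-1}\bigl(n+w\,\mathbb Z[[w]]\bigr).
\end{equation}
So $\Cc$ is invertible and preserves parity in $Z$. The operator $\Ss$
reverses parity, and it maps the series that are $O(Z^{-1})$ bijectively
onto those that are $O(Z^{-2})$.

Put $\Theta=\im\log F$, and define real series $W$, $\tau$, $g$ by
\[
 F(Z-1)\overline F(Z+1)=W(Z)\bigl(1+i\tau(Z)\bigr),\qquad
 g(Z)=\frac{F(Z)\overline F(Z)}{W(Z+1)} .
\]
Here $W$ and $g$ have constant term $1$, and $\tau$ has constant term
$0$. Taking arguments in the first identity,
\begin{equation}\label{eq:arg}
 2\,\Ss\Theta=\arctan\tau .
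\end{equation}
The following system is a form of the standard identities for the Green
function of a Jacobi operator; compare \cite[Ch.~1]{Teschl}.

\begin{proposition}\label{prop:system}
We have $W(Z+2)=c(Z)W(Z)$ and
\begin{equation}\label{eq:system}
 \Cc\tau=\frac{\Delta\,g}{Z^2-1},\qquad
 c(Z)\,g(Z-1)\,g(Z+1)=1+\tau(Z)^2 .
\end{equation}
The series $g$ and $\tau$ belong to $\mathbb Z[\frac12][A,B][[w]]$, and
\begin{equation}\label{eq:Theta}
 2\Theta=\sum_{r\ge1}4^r\kappa_r\,Z^{1-2r}.
\end{equation}
\end{proposition}

\begin{proof}
Multiplied by $\overline F(Z)$, equation~\eqref{eq:rec} reads
\begin{multline*}
 W(Z+1)\bigl(1-i\tau(Z+1)\bigr)-c(Z-1)W(Z-1)\bigl(1+i\tau(Z-1)\bigr)\\
 =-\frac{2i\Delta}{Z^2-1}\,W(Z+1)\,g(Z).
\end{multline*}
The real part is the recurrence for $W$. The imaginary part is then the
first equation of~\eqref{eq:system}. By the definitions,
$g(Z-1)g(Z+1)=W(Z)(1+\tau^2)/W(Z+2)$, which gives the second.

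Compare coefficients of $Z^{-n}$, $n\ge1$, in~\eqref{eq:system}. This
expresses $[Z^{-n}]\tau$ and $2[Z^{-n}]g$ as polynomials with integer
coefficients in $m$, $\Delta$ and the earlier coefficients of $\tau$ and
$g$. So the system has only one solution with the given constant terms,
and its coefficients lie in $\mathbb Z[\frac12][A,B]$. The system is
invariant under $Z\mapsto-Z$, so $g$ and $\tau$ are even.
By~\eqref{eq:arg}, $\Theta$ is odd, and~\eqref{eq:Theta} follows
from~\eqref{eq:kappadef}.
\end{proof}

\subsection{The logarithm of the amplitude}

For $f=\sum_{n\ge1}a_nZ^{-n}$ put $\mathfrak Bf=\sum_na_nt^n/(n-1)!$.
Under $\mathfrak B$ the shift $Z\mapsto Z+a$ becomes multiplication by
$e^{-at}$. Hence $\Cc$ and $\Ss$ become multiplication by $\cosh t$ and
$\sinh t$.

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Let $\omega(Z)=\log W(Z+1)$. By Proposition~\ref{prop:system},
\[
 2\re\log F=\omega+\log g,\qquad 2\,\Ss\omega=-\log c,\qquad
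 2\,\Cc\log g=\log(1+\tau^2)-\log c .
\]
Since $\mathfrak B\log(1-a^2w)=2-2\cosh at$, formula~\eqref{eq:c} gives
$\mathfrak B\log c=-2\Omega$, where
$\Omega=2\cosh\alpha t\cosh\beta t-\cosh t-1$. Together
with~\eqref{eq:arg} this yields, for all parameters,
\begin{equation}\label{eq:logF}
 \mathfrak B\log F=\frac{\Omega}{2\sinh t}
 +\frac{2\Omega+\mathfrak B\log(1+\tau^2)}{4\cosh t}
 +i\,\frac{\mathfrak B\arctan\tau}{2\sinh t}.
\end{equation}
The three terms are odd, even and odd in $t$, which proves~(i).

On the diagonal, $\tau=0$ and $g(Z-1)g(Z+1)=(Z^2-1)/(Z^2-4\alpha^2)$. The
Stirling expansion of $Z/4$ times the Gamma quotient in~(ii) has constant
term $1$ and satisfies the same equation, so it equals $g$. Differentiate
\eqref{eq:arg} and the first equation of~\eqref{eq:system} with respect
to $A$ at $A=B$. This gives $2\,\Cc\Ss H=g/(Z^2-1)$. Since
$4\,\Cc\Ss H=H(Z-2)-H(Z+2)$, and $\Cc\Ss$ is injective on series without
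constant term, (ii) follows.
\end{proof}

\begin{remark}
For $\alpha=\beta$ we have $\tau=0$ and $\Omega=\cosh2\alpha t-\cosh t$,
so~\eqref{eq:logF} reduces to Area's formula~\eqref{eq:area}.
\end{remark}

\subsection{The terms of highest degree}

Define polynomials $T_k$ by
\[
 \arctan\tau=\sum_{k\ge1}\frac{T_k}k\,w^k ,
\]
and let $\Ber_n$ be the Bernoulli numbers. We use the convention
$(-1)!!=1$.

\begin{proposition}\label{prop:T}
Each $T_k$ lies in $\mathbb Z[\frac12][A,B]$ and has degree $k$. Its
homogeneous part of degree $k$ is
\begin{equation}\label{eq:top}
 T_k^*=k\sum_{\substack{J+l=k,\ l\ge0\\ J\ge1\ \mathrm{odd}}}
 (-1)^{(J-1)/2}\,\frac{(J+2l-2)!!}{J!!\;l!}\,M^l\Delta^J .
\end{equation}
Moreover
\begin{equation}\label{eq:bern}
 4^r\,r(2r-1)\,\kappa_r
 =\sum_{j=0}^{r-1}\binom{2r}{2j}(2-4^j)\,\Ber_{2j}\,T_{r-j}.
\end{equation}
In particular $\kappa_r$ has degree $r$, with leading part
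$T_r^*/\bigl(4^rr(2r-1)\bigr)$.
\end{proposition}

\begin{proof}
Integrality follows from $\sum_kT_kw^k=w\,\partial_w\tau/(1+\tau^2)$.

Consider the series in $Z^{-1}$ whose $n$-th coefficient has degree at
most $n/2$ in $(A,B)$, for every $n$. They form a ring that is stable
under $Z\mapsto Z\pm1$. Keeping only the terms of degree exactly $n/2$
defines a ring homomorphism $f\mapsto f^*$, and $f^*$ is unchanged when
$f$ is shifted. The ring contains $c$ and $\Delta/(Z^2-1)$. By the
recursion in the proof of Proposition~\ref{prop:system}, it contains $g$
and $\tau$. Now~\eqref{eq:system} gives
\[
 \tau^*=\Delta w\,g^*,\qquad
 (1-2Mw+\Delta^2w^2)\,(g^*)^2=1+(\tau^*)^2 .
\]
Hence $g^*=(1-2Mw)^{-1/2}$ and
\begin{equation}\label{eq:topgf}
 \sum_{k\ge1}\frac{T_k^*}k\,w^k=\arctan\frac{\Delta w}{\sqrt{1-2Mw}} .
\end{equation}
Expanding the arctangent and then each $(1-2Mw)^{-J/2}$
gives~\eqref{eq:top}.

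Finally, apply $\mathfrak B$ to~\eqref{eq:arg}, multiply by
$t/(2\sinh t)$ and use~\eqref{eq:Theta}:
\[
 \sum_{r\ge1}4^r\,r(2r-1)\,\kappa_r\,\frac{t^{2r}}{(2r)!}
 =\frac t{\sinh t}\sum_{k\ge1}T_k\,\frac{t^{2k}}{(2k)!}.
\]
Since $t/\sinh t=\sum_j(2-4^j)\Ber_{2j}t^{2j}/(2j)!$, this
is~\eqref{eq:bern}.
\end{proof}

\section{The odd primes}\label{sec:odd}

In this section $p$ is odd. For a polynomial, $\nu_p$ denotes the least
valuation of its coefficients.

\begin{lemma}\label{lem:indep}
For every $k\ge1$, the reduction of $T_k$ modulo $p$ has degree exactly
$k$. Hence $T_1,T_2,\dots$ are linearly independent modulo $p$.
\end{lemma}

\begin{proof}
The change of variables from $(A,B)$ to $(M,\Delta)$ is invertible modulo
$p$, so it suffices to find a $p$-adic unit among the coefficients
in~\eqref{eq:top}. If $k$ is odd, the coefficient of $\Delta^k$ is
$\pm1$. If $k$ is even, take $l=p^{\nu_p(k)}$ and $J=k-l$. Then $J$ is
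positive, odd and divisible by $l$. Up to sign, the coefficient of
$M^l\Delta^J$ is
\[
 \frac kl\,\prod_{e=1}^{l-1}\frac{J+2e}e .
\]
Here $k/l$ is a unit. So is each factor of the product, because
$\nu_p(e)<\nu_p(l)\le\nu_p(J)$.
\end{proof}

The next lemma is contained in the proof of \cite[Thm.~2]{KS}. We include
the short argument.

\begin{lemma}\label{lem:digits}
Let $n\ge1$. There is a multiple $l$ of $p-1$ with $0<l<n$ and
$p\nmid\binom nl$ if and only if $s_p(n)\ge p$.
\end{lemma}

\begin{proof}
By Lucas' theorem, $p\nmid\binom nl$ exactly when no digit of $l$ exceeds
the corresponding digit of $n$. Also $l\equiv s_p(l)\pmod{p-1}$. If $l$
exists, it follows that $p-1\le s_p(l)<s_p(n)$. Conversely, if
$s_p(n)\ge p$, lower the digits of $n$ until their sum is $p-1$, and let
$l$ be the resulting number.
\end{proof}

\begin{theorem}\label{thm:odd}
For every $r\ge1$,
\[
 \nu_p\bigl(r(2r-1)\,\kappa_r\bigr)=
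 \begin{cases}-1,&s_p(2r)\ge p,\\ \phantom{-}0,&s_p(2r)<p.\end{cases}
\]
\end{theorem}

\begin{proof}
Let $Y$ be the right-hand side of~\eqref{eq:bern}. By the von
Staudt--Clausen theorem, $\Ber_{2j}$ is $p$-integral unless $j\ge1$ and
$(p-1)\mid2j$. In that case $p\Ber_{2j}\equiv-1$ and $2-4^j\equiv1$
modulo $p$. So $pY$ is $p$-integral, and
\[
 pY\equiv-\sum_{\substack{1\le j<r\\ (p-1)\mid2j}}\binom{2r}{2j}T_{r-j}
 \pmod p .
\]
Note that every multiple of $p-1$ is even. If $s_p(2r)\ge p$, one of
these binomial coefficients is prime to $p$, by Lemma~\ref{lem:digits}.
By Lemma~\ref{lem:indep} the sum is then nonzero modulo $p$, so
$\nu_p(Y)=-1$.

If $s_p(2r)<p$, all these binomial coefficients are divisible by $p$, so
$Y$ is $p$-integral. Its part of degree $r$ is $T_r^*$, which is nonzero
modulo $p$. Hence $\nu_p(Y)=0$.
\end{proof}

\begin{remark}\label{rem:size}
The product of all primes with $s_p(n)\ge p$ is the denominator of the
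$n$-th Bernoulli polynomial without its constant term~\cite{KS}. Its size
is studied in~\cite{Kellner,BLMS}; the following simple bound is enough
here. If $p>\sqrt n$ and $s_p(n)\ge p$, then $n=ap+b$ with
$1\le a<\sqrt n$ and $p-a\le b<p$. Thus $p-1<n/(a+1)<p$, so $a$
determines $p$. The product therefore has at most $2\sqrt n$ factors,
each at most $n$, and the odd part of $\den\kappa_r$ is
$\exp O(\sqrt r\log r)$.
\end{remark}

\section{The dyadic law for all coefficients}\label{sec:two}

\subsection{A ring with divided powers}

The recursion for $g$ divides by $2$ at each step. The following ring
keeps track of these divisions. Let $\Zl$ be the ring of rational numbers
with odd denominator, and put
\[
 X=mw,\qquad V=\tfrac12\Delta^2w^3,\qquad
 G_{a,b,d,e}=w^a(\Delta w)^{2b}\,\frac{X^d}{d!}\,\frac{V^e}{e!}
 \qquad(a,b,d,e\ge0).
\]
Each $G_{a,b,d,e}$ is a monomial of degree $a+2b+d+3e$ in $w$, and only
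finitely many have a given degree. Let
$\mathcal R\subset\mathbb Q[m,\Delta][[w]]$ be the set of all, possibly
infinite, $\Zl$-linear combinations of the $G_{a,b,d,e}$. Let
$\mathcal I$ be the set of combinations of those with $d+e\ge1$.
Membership can be tested one power of $w$ at a time, so both sets are
closed under $w$-adic limits. By the multiplication rule for divided
powers, $\mathcal R$ is a ring and $\mathcal I$ is an ideal. An element
of $\mathcal R$ with constant term $1$ is invertible in $\mathcal R$, by
the geometric series.

The next lemma is the usual closure property of divided powers; see
\cite[\S3]{BO} for the general theory.

\begin{lemma}\label{lem:pd}
If $f\in\mathcal I$, then $f^n/n!\in\mathcal I$ for every $n\ge1$.
Consequently $\exp f\in1+\mathcal I$ and
$\frac12\log(1+2f)\in\mathcal I$.
\end{lemma}

\begin{proof}
The first assertion holds for $f=X^d/d!$ with $d\ge1$, because
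$(dn)!/(d!^n\,n!)$ is an integer, and likewise for $V^e/e!$ with $e\ge1$.
It is preserved by multiplication by elements of $\mathcal R$, by sums
(use the binomial theorem) and by limits. So it holds on $\mathcal I$.
For the logarithm, write
$\frac12\log(1+2f)=\sum_{n\ge1}(-2)^{n-1}(n-1)!\,f^n/n!$.
\end{proof}

\begin{proposition}\label{prop:structure}
For every $r\ge1$ there are $\gamma_{a,b,d,e}\in\Zl$ such that
\begin{equation}\label{eq:structure}
 4^r\kappa_r=\sum_{a+2b+d+3e=r-1}\gamma_{a,b,d,e}\,
 \frac{\Delta^{1+2b+2e}\,m^d}{d!\;2^e\,e!}.
\end{equation}
The coefficient $\gamma_{0,0,r-1,0}$ equals $(2r-3)!!/(2r-1)$, a unit of
$\Zl$.
\end{proposition}

\begin{proof}
Let $\mathsf Tf=\Ss(Zf)$, for series $f$ in $w$ without constant term.
By~\eqref{eq:CS}, $\Cc$ and $\mathsf T$ have triangular integer matrices
in the basis $w^n$, $n\ge1$, with odd diagonal entries $1$ and $2n-1$.
Their inverses therefore send $w^n$ into $w^n\Zl[[w]]$. These inverses
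are $\mathbb Q[m,\Delta]$-linear, so they preserve $\mathcal I$,
$\Delta w\,\mathcal I$ and $\Delta w\,\mathcal R$.

We first show that $g\in1+\mathcal I$. For
$\eta\in1+w\,\mathbb Q[m,\Delta][[w]]$ put
\[
 \tau_\eta=\Cc^{-1}\Bigl(\frac{\Delta w\,\eta}{1-w}\Bigr),\qquad
 \Lambda(\eta)=\exp\Cc^{-1}\Bigl(\frac12\log\frac{1+\tau_\eta^2}c\Bigr).
\]
By~\eqref{eq:system}, $\tau_g=\tau$ and $\Lambda(g)=g$. If
$\eta\equiv g\pmod{w^n}$, then $\Lambda(\eta)\equiv g\pmod{w^{n+1}}$. So
$g$ is the limit of the iterates $\Lambda^n(1)$, and it suffices to prove
that $\Lambda$ preserves $1+\mathcal I$.

Let $\eta\in1+\mathcal I$. Splitting $\eta=1+(\eta-1)$ gives
$\tau_\eta=\Delta w(u+f)$ with $u\in1+w\,\mathbb Z[[w]]$ and
$f\in\mathcal I$. By~\eqref{eq:c}, $c=1+\Delta^2w^2+2(V-X)/(1-w)$. The
two terms $\Delta^2w^2$ cancel in $1+\tau_\eta^2-c$, and we find
\[
 \frac{1+\tau_\eta^2-c}2
 =V\,\frac{u^2-1}w+(\Delta w)^2\Bigl(uf+\frac{f^2}2\Bigr)-\frac{V-X}{1-w}
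 \ \in\ \mathcal I .
\]
As $c$ is invertible in $\mathcal R$, it follows that
$(1+\tau_\eta^2)/c\in1+2\mathcal I$. Lemma~\ref{lem:pd} now gives
$\Lambda(\eta)\in1+\mathcal I$.

Thus $g\in1+\mathcal I$, so that $\tau\in\Delta w\,\mathcal R$ and
$\tau^2\in\mathcal R$. The arctangent series has only odd denominators,
so $\arctan\tau\in\Delta w\,\mathcal R$. By~\eqref{eq:arg}
and~\eqref{eq:Theta},
\[
 \sum_{r\ge1}4^r\kappa_r\,w^r=\mathsf T^{-1}\arctan\tau
 \ \in\ \Delta w\,\mathcal R ,
\]
which is~\eqref{eq:structure}. Only the index $(0,0,r-1,0)$ produces the
monomial $\Delta m^{r-1}$. Its coefficient in $4^r\kappa_r$ is
$(2r-3)!!/\bigl((2r-1)(r-1)!\bigr)$, by Proposition~\ref{prop:T} with
$J=1$.
\end{proof}

\subsection{Extraction of the coefficients}

\begin{lemma}\label{lem:kraw}
Let $j\ne k$, $n=j+k$, and let $J$ be odd with $1\le J\le n$. Then
\[
 [A^jB^k]\,\frac{M^{n-J}\Delta^J}{(n-J)!}=\frac{j-k}{j!\,k!}\;J!\,q_J
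\]
with $q_J\in\Zl$ and $q_1=1$.
\end{lemma}

\begin{proof}
Take the coefficient of $A^jB^kz^J$ in
$(M+z\Delta)^n/n!=\bigl((1+z)A+(1-z)B\bigr)^n/n!$. This gives the
formula, with $(j-k)q_J$ equal to the Krawtchouk number
$[z^J](1+z)^j(1-z)^k$. In particular $q_1=1$. With $N=|j-k|$ we have
\[
 (1+z)^j(1-z)^k=(1-z^2)^{\min(j,k)}(1\pm z)^N .
\]
So $(j-k)q_J$ is an integer combination of numbers
$\binom Nl=\frac Nl\binom{N-1}{l-1}$ with $l$ odd, and these lie in
$N\Zl$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dyadic}]
By~\eqref{eq:structure}, $\kappa_r$ is antisymmetric in $(A,B)$ and has
degree at most $r$. So only the stated monomials can occur. Let $j\ne k$,
$n=j+k\le r$ and $h=r-n$. In the term $(a,b,d,e)$
of~\eqref{eq:structure} put $J=1+2b+2e$ and expand
\[
 \frac{m^d}{d!}=\sum_{l=0}^d\frac{(-1)^l}{2^l\,l!}\,\frac{M^{d-l}}{(d-l)!}.
\]
Total degree $n$ requires $d-l=n-J$, that is, $l=h-a-e$. By
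Lemma~\ref{lem:kraw},
\begin{equation}\label{eq:dominant}
 \frac{4^r\,j!\,k!\,2^hh!}{j-k}\,[A^jB^k]\kappa_r
 =\sum(-1)^l\,\gamma_{a,b,d,e}\;2^a\,\frac{h!}{l!\,e!}\;J!\,q_J ,
\end{equation}
where the sum is over the indices with $l\ge0$ and $J\le n$.

Since $l+e\le h$, every factor on the right lies in $\Zl$. A term with
$a\ge1$ is divisible by $2$. So is a term with $J\ge3$, because of the
factor $J!$. The only remaining term has $a=b=e=0$ and $l=h$. It equals
$(-1)^h\gamma_{0,0,r-1,0}$, which is a unit. Hence the left-hand side
of~\eqref{eq:dominant} is a unit of $\Zl$. As
$\nu_2(2^hh!)=\nu_2((2h)!)$, this is~\eqref{eq:dyadic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:den}]
With $h=r-j-k$, the number $(r-1)!\,(j-k)/(j!\,k!\,h!)$ is a difference
of two multinomial coefficients, one of which may be zero. So it is an
integer, and~\eqref{eq:dyadic} gives
\begin{equation}\label{eq:floor}
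 \nu_2\bigl([A^jB^k]\kappa_r\bigr)\ge-2r-h-\nu_2\bigl((r-1)!\bigr)
 =-E_r+(j+k-1),
\end{equation}
with equality for $j+k=1$. Thus $\nu_2(\kappa_r)=-E_r$.
Theorem~\ref{thm:odd} gives $\nu_p(\kappa_r)$ for odd $p$. None of these
valuations is positive, and both assertions follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:arith}]
(i) By~\eqref{eq:floor}, $2^{E_r}\kappa_r$ lies in $\Zl[A,B]$ and is
congruent to $A-B$ modulo $2$. It is divisible by $A-B$, which is monic
in $A$. The quotient therefore lies in $\Zl[A,B]$ and is congruent to $1$
modulo $2$, so its values at $2$-adic integers are units.

(ii) In~\eqref{eq:structure}, $d!\,2^ee!$ divides $d!\,(2e)!$, which
divides $(r-1)!$. Since $m=\ma+\mb$ and $\Delta=\ma-\mb$, we get
$4^r(r-1)!\,\kappa_r\in\Zl[\ma,\mb]$. The bound is attained by
$[\ma^r]\kappa_r=[A^r]\kappa_r$, whose valuation is
$-2r-\nu_2((r-1)!)$ by~\eqref{eq:dyadic}.

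(iii) Put $A=1$, $B=0$ in~\eqref{eq:topgf}. The derivative of the
right-hand side with respect to $w$ is $(1-w)^{-1}(1-2w)^{-1/2}$. Hence
\[
 [\ma^r]\kappa_r=\frac{T_r^*(1,0)}{4^r\,r(2r-1)},\qquad
 T_r^*(1,0)=\sum_{l=0}^{r-1}2^{-l}\binom{2l}l .
\]
By \cite[Lemma~3.2]{AreaD}, the last sum equals
$4^{1-r}(2r-1)\binom{2r-2}{r-1}\int_0^1(1+u^2)^{r-1}du$. It remains to
use $2(2r-1)\binom{2r-2}{r-1}=r\binom{2r}r$.
\end{proof}

\section*{Computational checks}

Solving~\eqref{eq:system} and~\eqref{eq:arg} by hand through order $w^4$
gives
\begin{gather*}
 4\kappa_1=\Delta,\qquad 4^2\kappa_2=\frac{\Delta(m-3)}3,\qquad
 4^3\kappa_3=\frac{\Delta(9m^2-86m+150-2\Delta^2)}{30},\\
 4^4\kappa_4=\frac{\Delta\bigl(15m^3-303m^2+1826m-2562+(11-6m)\Delta^2\bigr)}{42}.
\end{gather*}
The first three agree with the polynomials printed in~\cite{AreaD,AreaU}.
In the variables $A,B$ the fourth is
\begin{multline*}
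 86016\,\kappa_4=72(A^4-B^4)+336AB(A^2-B^2)-2492(A^3-B^3)\\
 -2940AB(A-B)+17122(A^2-B^2)-28421(A-B).
\end{multline*}
Its denominator and its linear coefficient agree with~\cite{AreaD}. The
six integers on the right have $2$-adic valuations $3,4,2,2,1,0$,
as~\eqref{eq:dyadic} requires. The proofs do not depend on these
calculations.

\end{document}
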